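\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\biboptions{sort&compress}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Continuous maps that are injective on a prescribed subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every metrizable space $X$ and every set $Z \subseteq X$ with $\dim Z \leq n$ and $|Z| \leq \cc$ some continuous function $f : X \to \R^{2n+3}$ is injective on $Z$. The number $2n+3$ is optimal for every $n$.

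Lipin showed that for a countable subset $Q$ of a Tychonoff space $X$ some continuous function $X^\omega \to \R^2$ is injective on $Q^\omega$. We find all sets $Q$ of cardinality less than $\cc$ with this property. For an arbitrary $Q \subseteq \R$ we find the least $m$ such that a continuous function $\R^\omega \to \R^m$ can be injective on $Q^\omega$. As an application, for every subset $A$ of a metrizable space $X$ there is a continuous $f : X \to \R$ with $|f[A]| = \min\{|A|,\cc\}$. This answers two questions of Lipin.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a problem from \cite{lipin}.

\begin{question}[A.E.~Lipin]
\label{IQ1}
Can a metrizable space $X$ contain a set $A$ of cardinality at most $\cc$ such that $|f[A]| < |A|$ for all continuous $f : X \to \R$? In particular, can this happen for $X = [0,1]^\omega$ and $|A| = \cc$?
\end{question}

It extends a question of A.V.~Osipov on {\it relatively functionally countable} ({\it RFC}) sets, that is, sets on which every continuous real function on the ambient space takes countably many values. After conditional results of Osipov and A.~Miller, and of fedja and T.~Banakh (see \cite{lipin,mathoverflow}), Lipin proved in ZFC that the class of Tychonoff spaces without uncountable RFC subsets is closed under countable products and contains all metrizable spaces. He derived this from the following result.

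\begin{theorem}[{\cite[Theorems 3.8 and 5.1]{lipin}}]
\label{IT1}
If $Q$ is a countable subset of a Tychonoff space $X$, then some continuous function $X^\omega \to \R^2$ is injective on $Q^\omega$. No continuous function $\R^\omega \to \R$ is injective on $\mathbb{Q}^\omega$.
\end{theorem}

We show that countability, the product structure and even zero-dimensionality can be dropped, and we find the exact cost of doing so. All our results are theorems of ZFC.

\begin{itemize}
\item If $X$ is metrizable, $Z \subseteq X$, $\dim Z \leq n$ and $|Z| \leq \cc$, then some continuous function $X \to \R^{2n+3}$ is injective on $Z$. For separable $X$ it can be chosen to embed $Z$ (Theorem \ref{AT1}).

\item For no $n$ can $2n+3$ be replaced by $2n+2$ (Theorem \ref{CT1}). So arbitrary zero-dimensional sets require exactly $\R^3$.

\item The plane suffices for countable products of sets of cardinality less than $\cc$, under an obviously necessary condition (Theorem \ref{BT1}). Hence both parts of Question \ref{IQ1} have the negative answer (Theorem \ref{BT2}).

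\item For $Q \subseteq \R$, a continuous function on $\R^\omega$ that is injective on $Q^\omega$ can take its values in $\R$, $\R^2$ or $\R^3$ exactly when every interval contains, respectively, an interval, a Cantor set or a point outside $Q$. Higher dimensions give nothing more (Theorem \ref{DT1}).
\end{itemize}

If $Z$ is closed and separable, then the Menger--N\"obeling theorem and the Tietze theorem give a function into $\R^{2n+1}$. The difficulty is that $Z$ may be dense in a space of large or infinite dimension. Functions that are injective on $\sigma$-compact subsets were studied by S.A.~Bogatyi, V.V.~Fedorchuk and J.~van Mill \cite{bfm}. For $N > m \geq 2$, M.~Bestvina and J.J.~Walsh \cite{bw} constructed proper surjections $\R^N \to \R^m$ that are one-to-one over the image of some dense set. Here the set is given in advance and need not even be Borel.

Section \ref{A} contains the construction, and Section \ref{B} applies it to products and to Question \ref{IQ1}. Sections \ref{C} and \ref{D} deal with optimality.

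\section{Preliminaries}

Our terminology is as follows.

\begin{itemize}
\item A {\it map} is a continuous function. Finite sets are countable, intervals are nondegenerate, and a {\it Cantor set} is a homeomorphic copy of $2^\omega$.

\item $\dim$ is the covering dimension. A family of sets has {\it order} at most $d$, if no point lies in more than $d+1$ of its members. A {\it $d$-plane} is an affine subspace of dimension at most $d$.

\item A {\it pair} in $X$ is a pair $(A,B)$ of disjoint closed subsets of $X$. A {\it Urysohn function} for it is a map $X \to [0,1]$ equal to $0$ on $A$ and to $1$ on $B$.

\item A function is {\it active} at a point, if it is constant on no neighborhood of this point. Such points form a closed set.

\item A {\it staircase} on a Cantor set $C \subseteq \R$ is a nondecreasing map of $\R$ onto $[0,1]$ that is active only at points of $C$. Every Cantor set in $\R$ has one.
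\end{itemize}

We use the following classical facts on metrizable spaces, as well as the monotonicity of $\dim$; see \cite[Chapters 1, 3 and 4]{engelking}.

\begin{enumerate}
\item[(D1)] If $Z \subseteq X$, $\dim Z \leq n$ and $(A_0,B_0), \ldots, (A_n,B_n)$ are pairs in $X$, then there are maps $\theta_i : X \to [-1,1]$, equal to $-1$ on $A_i$ and to $1$ on $B_i$, with no common zero in $Z$.

\item[(D2)] $\dim X \leq n$ if and only if $X$ is a union of $n+1$ sets of dimension at most $0$.

\item[(D3)] A countable union of closed sets of dimension at most $n$ has dimension at most $n$.

\item[(D4)] If $K$ and $L$ are compact and all fibers of a map $K \to L$ have dimension at most $d$, then $\dim K \leq \dim L + d$.

\item[(D5)] A subset of $\R^d$ with empty interior has dimension at most $d-1$.

\item[(D6)] If $X$ is separable and $\dim X \leq d$, then every open cover of $X$ has a countable locally finite open refinement of order at most $d$.
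\end{enumerate}

\begin{definition}
A set $H \subseteq \R^r$ is {\it $n$-small}, if some homeomorphism of $\R^r$ onto itself carries $H$ into a linear subspace of codimension $n+1$.
\end{definition}

Every Cantor set in the plane is carried into the first coordinate axis by a homeomorphism of the plane \cite[Chapter 13]{moise}. Applying this $n+1$ times, to two coordinates at a time, we see that {\it $C^{n+2}$ is $n$-small in $\R^{n+2}$ for every Cantor set $C \subseteq \R$}.

The next proposition is used in both stages of our construction.

\begin{proposition}
\label{0P1}
Suppose $X$ is metrizable, $Z \subseteq X$, $\dim Z \leq n$ and $(A_j,B_j)$, $j \in J$, are pairs in $X$. Suppose we are given countably many finite sets $\sigma_k \subseteq J$ and $n$-small sets $H_k \subseteq \R^{\sigma_k}$. Then there are maps $\psi_j : X \to \R$ such that:
\begin{enumerate}
\item[(1)] $\psi_j \leq 0$ on $A_j$ and $\psi_j \geq 1$ on $B_j$;
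\item[(2)] $(\psi_j(z))_{j \in \sigma_k} \notin H_k$ for all $k$ and all $z \in Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the maximum norm. After enlarging $H_k$, we may assume that a homeomorphism $\Theta_k : \R^{\sigma_k} \to \R^{|\sigma_k|}$ carries it onto $\{y : y_0 = \ldots = y_n = 0\}$. In particular, $H_k$ is closed.

First let $O \subseteq X$ be open and let $\varphi : O \to \R^{\sigma_k}$ and $\delta : O \to (0,\infty)$ be maps. We claim that there is a map $\varphi'$ with $\|\varphi' - \varphi\| \leq \delta$ pointwise and $\varphi'[Z \cap O] \cap H_k = \emptyset$. Put $\chi = \Theta_k \circ \varphi$. Take a map $\gamma : O \to (0,\infty)$ such that
$$\|y - \chi(x)\| \leq 2\gamma(x) \quad\text{implies}\quad \|\Theta_k^{-1}(y) - \varphi(x)\| \leq \delta(x).$$
(Locally a constant will do, and these constants can be glued by a partition of unity.) Apply (D1) to the pairs $(\{\chi_i \leq -\gamma\}, \{\chi_i \geq \gamma\})$, $i \leq n$, in $O$, and replace $\chi_i$ by $\theta_i \cdot \max\{|\chi_i|, \gamma\}$ for $i \leq n$. This changes $\chi$ by at most $2\gamma$, and the new coordinates have no common zero in $Z \cap O$. Composing with $\Theta_k^{-1}$, we get $\varphi'$.

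Now take maps $\varphi^0_j$ equal to $-1$ on $A_j$ and to $2$ on $B_j$, and put $\delta_0 = 1$. Suppose we have maps $\varphi^k_j$ and a map $\delta_k : X \to [0,\infty)$ that is positive on $Z$. Apply the claim to $O = \{\delta_k > 0\}$, $(\varphi^k_j)_{j \in \sigma_k}$ and $\delta_k/2$, changing nothing outside $O$ or for $j \notin \sigma_k$. The resulting functions satisfy $|\varphi^{k+1}_j - \varphi^k_j| \leq \delta_k/2$, so they are continuous on $X$. The map
$$\delta_{k+1}(x) = \tfrac12 \min\left\{\delta_k(x),\ \dist\big((\varphi^{k+1}_j(x))_{j \in \sigma_k}, H_k\big)\right\}$$
is positive on $Z$. The uniform limits $\psi_j = \lim_k \varphi^k_j$ satisfy $|\psi_j - \varphi^k_j| \leq \delta_k$ for all $k$. The bound by $\delta_0$ gives (1), and the bound by $\delta_{k+1}$ gives (2).
\end{proof}

The passage to nonseparable spaces is a routine factorization argument.

\begin{proposition}
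\label{0P2}
Suppose $X$ is metrizable, $Z \subseteq X$ and $|Z| \leq \cc$. Then some map $e : X \to [-1,1]^\omega$ is injective on $Z$. If $\dim Z \leq n$, we may also require that $\dim e[Z] \leq n$.
\end{proposition}
\begin{proof}
Take a base $\bigcup_{k \in \omega} \mathcal{B}_k$ of $X$ with all $\mathcal{B}_k$ discrete. At most $\cc$ sets $B \in \mathcal{B}_k$ meet $Z$. Assign to them distinct numbers $t_B \in [0,1]$ and maps $d_B : X \to [0,1]$ positive exactly on $B$. The two maps $\sum_B d_B$ and $\sum_B t_B d_B$ distinguish the points of any such $B$ from the points outside $B$. So a countable family $\mathcal{E}$ of maps $X \to [-1,1]$ separates the points of $Z$. Let $e$ be its diagonal.

If $\dim Z \leq n$, write $Z = Z_0 \cup \ldots \cup Z_n$ with $\dim Z_i \leq 0$. Using (D1), enlarge $\mathcal{E}$ in $\omega$ steps to a countable family with the following property: for all $\varphi \in \mathcal{E}$, rationals $a < b$ and $i \leq n$, some $\theta \in \mathcal{E}$ equals $-1$ on $\{\varphi \leq a\}$, equals $1$ on $\{\varphi \geq b\}$ and has no zero in $Z_i$. Then each $e[Z_i]$ has a base of clopen sets, and (D2) applies.
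\end{proof}

\section{Constructing maps into $\R^{2n+3}$}
\label{A}

Until Theorem \ref{AT1}, $X$ is a compact metric space with more than one point and $Z$ is a nonempty subset of $X$.

\begin{definition}
A map $f$ of $X$ into a metric space is {\it faithful on $Z$}, if $f^{-1}(f(z)) = \{z\}$ for all $z \in Z$.
\end{definition}

Such a map embeds $Z$: if $z \in Z$ and $f(x_i) \to f(z)$, then $z$ is the only cluster point of $(x_i)$, so $x_i \to z$.

The construction has two stages. We first map $X$, faithfully on $Z$, onto a compact space of low dimension, and then apply general position. The first stage is governed by the following notion.

\begin{definition}
The set $Z$ is {\it $k$-thin} in $X$, if for every open $U \supseteq Z$ and every countable family of pairs in $U$ one can choose Urysohn functions $U \to [0,1]$ for these pairs so that at each point of $Z$ at most $k$ of them are active.
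\end{definition}

\begin{lemma}
\label{AL1}
{\rm (1)} If $\dim Z \leq n$, then $Z$ is $(n+1)$-thin.

{\rm (2)} Suppose $Q_i \subseteq [0,1]$ and every interval contains a Cantor set disjoint from $Q_i$, for each $i \in \omega$. Then $Z = \prod_{i \in \omega} Q_i$ is $0$-thin in $[0,1]^\omega$.
\end{lemma}
\begin{proof}
(1) Let $(A_j,B_j)$, $j \in J$, be countably many pairs in $U$. Let $c$ be a staircase on a Cantor set $C \subseteq (0,1)$. Apply Proposition \ref{0P1} in $U$ to the $n$-small sets $C^\sigma$, where $\sigma \subseteq J$ and $|\sigma| = n+2$. For $z \in Z$ at most $n+1$ of the values $\psi_j(z)$ lie in $C$. So the functions $c \circ \psi_j$ are as required.

(2) Call a function {\it quiet}, if it is active at no point of $Z$. If $c$ is a staircase on a Cantor set disjoint from $Q_i$, then $c(x_i)$ and $1 - c(x_i)$ are quiet. Among finite products of such functions there is one that equals $1$ near a given point of the cube and vanishes outside a given neighborhood of it.

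Let $(A,B)$ be a pair in $U$. Choose quiet maps $b_l : U \to [0,1]$, $l \in \omega$, each vanishing on $A$ or on $B$, such that the interiors of the sets $b_l^{-1}(1)$ cover $U$. The functions $\rho_l = b_l \prod_{i<l}(1 - b_i)$ form a locally finite partition of unity on $U$. The sum of those $\rho_l$ for which $b_l$ vanishes on $A$ is a quiet Urysohn function for $(A,B)$.
\end{proof}

In both stages the required map is a limit of approximations. We measure their errors as follows.

\begin{definition}
Let $E$ be a Banach space. A {\it gauge} for a map $f : X \to E$ is a $1$-Lipschitz function $\eps : E \to [0,\infty)$ that is positive on $f[Z]$.

A nonempty family $\mathcal{F}$ of maps $X \to E$ is {\it flexible}, if for every $f \in \mathcal{F}$, every gauge $\eps$ for $f$ and every pair $(A,B)$ of nonempty sets in $X$ there is $g \in \mathcal{F}$ such that:
\begin{enumerate}
\item[(F1)] $\|g(x) - f(x)\| \leq \eps(f(x))$ for all $x \in X$;
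\item[(F2)] $g[A] \cap g[B] \cap g[Z] = \emptyset$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{AL2}
If there is a flexible family $\mathcal{F}$ of maps $X \to E$, then some map $f : X \to E$ is faithful on $Z$. If $\dim g[X] \leq d$ for all $g \in \mathcal{F}$, we may also require that $\dim f[X] \leq d$.
\end{lemma}
\begin{proof}
Choose pairs $(A_i,B_i)$, $i \in \omega$, of nonempty sets such that the products $A_i \times B_i$ cover the complement of the diagonal in $X^2$. Take any $f_0 \in \mathcal{F}$ and put $\eps_0 = 1$.

Suppose we have $f_i \in \mathcal{F}$ and a gauge $\eps_i$ for it. Denote $\delta_i = \eps_i \circ f_i$. Take $f_{i+1} \in \mathcal{F}$ such that $\|f_{i+1} - f_i\| \leq \delta_i/4$ pointwise and $f_{i+1}[A_i] \cap f_{i+1}[B_i] \cap f_{i+1}[Z] = \emptyset$. Since $\eps_i$ is $1$-Lipschitz,
$$\tfrac34 \delta_i \leq \eps_i \circ f_{i+1} \leq \tfrac54 \delta_i.$$
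Choose a number $\eta_i > 0$ and define
$$\eps_{i+1}(y) = \min\left\{\eta_i,\ \tfrac25 \eps_i(y),\ \tfrac12 \max\big\{\dist(y, f_{i+1}[A_i]), \dist(y, f_{i+1}[B_i])\big\}\right\}.$$
This is a gauge for $f_{i+1}$, and $\delta_{i+1} \leq \delta_i/2$. Hence the maps $f_i$ converge uniformly to a map $f$, and $\|f - f_i\| \leq \delta_i/2$ pointwise for all $i$.

Let $z \in Z$ and $x \in X \setminus \{z\}$. Take $i$ with $z \in A_i$ and $x \in B_i$, and denote $\Delta = \|f_{i+1}(z) - f_{i+1}(x)\|$. We have $0 < \delta_{i+1}(z) \leq \Delta/2$ and $\delta_{i+1}(x) \leq \Delta/2$. So $\|f(z) - f(x)\| \geq \Delta/2 > 0$, and $f$ is faithful on $Z$.

If $\dim f_{i+1}[X] \leq d$, then $f_{i+1}[X]$ is covered by a finite family of open subsets of $E$ of order at most $d$ and of diameter less than $2^{-i}$. Choose $\eta_i$ so that this family also covers the $\eta_i$-neighborhood of $f_{i+1}[X]$. Then it covers $f[X]$. Since this holds for all $i$ and $f[X]$ is compact, $\dim f[X] \leq d$.
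\end{proof}

The next two proofs share some notation. Given $f$ and a gauge $\eps$, put $V = \{\eps > 0\}$ and $U = f^{-1}[V] \supseteq Z$. An {\it $\eps$-ball} is an open ball with center $y \in V$ and radius $\eps(y)/5$. Any two points $p,q$ of an $\eps$-ball satisfy $\|p - q\| \leq \eps(q)/2$.

Suppose $\{W_j\}$ is a locally finite open cover of $U$, and $p_j \in E$ are points such that each set $f[W_j] \cup \{p_j\}$ lies in an $\eps$-ball. Suppose maps $u_j : U \to [0,\infty)$ vanish outside $W_j$ and have a positive sum. Define
\begin{equation}
\label{E1}
g_0(x) = \frac{\sum_j u_j(x)p_j}{\sum_j u_j(x)} \ \text{ for } x \in U, \qquad g_0(x) = f(x) \ \text{ for } x \notin U.
\end{equation}
Then $\|g_0(x) - f(x)\| \leq \eps(f(x))/2$ for all $x$. Consequently, $g_0$ is continuous on $X$ and $g_0^{-1}[V] = U$.

In the first stage we move the points of $Z$ onto new pieces attached to the old image. For $k=0$ this is the way Lipin grows his planar trees in \cite{lipin}.

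\begin{lemma}
\label{AL3}
If $Z$ is $k$-thin, then some map of $X$ onto a compact metric space of dimension at most $k+1$ is faithful on $Z$.
\end{lemma}
\begin{proof}
Let $\mathcal{F}$ consist of all maps $f : X \to \ell_2$ such that $f[X]$ spans a finite-dimensional subspace and is covered by countably many $(k+1)$-planes. Constant maps belong to $\mathcal{F}$, and $\dim f[X] \leq k+1$ for $f \in \mathcal{F}$ by (D3). By Lemma \ref{AL2} it is enough to prove that $\mathcal{F}$ is flexible. Fix $f$, $\eps$, $A$ and $B$.

Applying (D6) to $f[X] \cap V$ and taking preimages, we get a countable locally finite open cover $\{W_j\}$ of $U$ of order at most $k+1$ such that each $f[W_j]$ is nonempty and lies in an $\eps$-ball. Choose $p_j \in f[W_j]$ and a closed cover $\{F_j\}$ of the space $U$ with $F_j \subseteq W_j$.

Take Urysohn functions $u_j$ for $(U \setminus W_j, F_j)$ and $v$ for $(A \cap U, B \cap U)$ as in the definition of a $k$-thin set. Let $G$ be the set of points of $U$ where at most $k$ of these functions are active. Then $Z \subseteq G$, and $G$ is open by local finiteness. Choose a map $h : X \to [0,\infty)$ that is positive exactly on $G$ and satisfies $h \leq \frac14\, \eps \circ f$. Choose orthonormal vectors $e,e'$ orthogonal to the span of $f[X]$. With $g_0$ from (\ref{E1}), put
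$$g = g_0 + h\,e + hv\,e',$$
where $hv = 0$ outside $U$. This function is continuous and satisfies (F1).

Let us check (F2). Suppose $g(a) = g(b) = g(z)$ for some $a \in A$, $b \in B$ and $z \in Z$. The coefficients of $e$ give $h(a) = h(b) = h(z) > 0$, so $a,b \in U$. Then the coefficients of $e'$ give $v(a) = v(b)$, which is false.

It remains to cover $g[X]$ by countably many $(k+1)$-planes. We have $g[X \setminus U] \subseteq f[X]$. Each point of $g[U \setminus G]$ is in the affine hull of at most $k+2$ points $p_j$. Now let $x \in G$, and let $l$ be the number of functions $u_j$ active at $x$. Take a neighborhood $O \subseteq G$ of $x$ on which all those functions among $u_j$ and $v$ that are not active at $x$ are constant. Then $g_0[O]$ lies in the affine hull of $l$ points $p_j$ and at most one further point, namely the weighted mean of the remaining $p_j$. So $g_0[O]$ lies in an $l$-plane $L$. Two cases are possible.
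\begin{itemize}
\item[1.] $v$ is not active at $x$. Then $l \leq k$ and $g[O] \subseteq L + \R(e + v(x)e')$.
\item[2.] $v$ is active at $x$. Then $l \leq k-1$ and $g[O] \subseteq L + \R e + \R e'$.
\end{itemize}
In both cases $g[O]$ lies in a $(k+1)$-plane. Countably many sets $O$ cover $G$, so $g \in \mathcal{F}$.
\end{proof}

The second stage adapts the usual proof of the Menger--N\"obeling theorem by maps into nerves.

\begin{lemma}
\label{AL4}
If $\dim X \leq d$ and $\dim Z \leq n$, then some map $X \to \R^{d+n+1}$ is faithful on $Z$.
\end{lemma}
\begin{proof}
Denote $m = d+n+1$. We show that the family of all maps $X \to \R^m$ is flexible. Fix $f$, $\eps$, $A$ and $B$.

By (D6) there is a countable locally finite open cover $\{W_j : j \in J\}$ of $U$ of order at most $d$ such that each $W_j$ has diameter less than $\frac12 \dist(A,B)$ and each $f[W_j]$ lies in an $\eps$-ball. Choose points $p_j$ in these balls, one by one, so that any $m+1$ or fewer of the vectors $\hat p_j = (p_j,1) \in \R^{m+1}$ are linearly independent.

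For disjoint finite $\sigma,\tau \subseteq J$ with $|\tau| \leq d+1$ put
$$H_{\sigma,\tau} = \Big\{t \in \R^\sigma : \sum_{j \in \sigma} t_j \hat p_j \in \operatorname{span}\{\hat p_i : i \in \tau\}\Big\}.$$
Since $(n+1) + (d+1) = m+1$, this subspace is $\{0\}$ if $|\sigma| \leq n$, and it has codimension at least $n+1$ otherwise.

Take a closed cover $\{F_j\}$ of the space $U$ with $F_j \subseteq W_j$. Apply Proposition \ref{0P1} in $U$ to the pairs $(U \setminus W_j, F_j)$ and all $H_{\sigma,\tau}$ with $|\sigma| \geq n+1$. Put $u_j = \max\{\psi_j, 0\}$ and let $g = g_0$ be given by (\ref{E1}). Then (F1) holds.

Suppose $g(a) = g(b) = g(z)$ for some $a \in A$, $b \in B$ and $z \in Z$. Since $g^{-1}[V] = U$, we have $a,b \in U$. For $x \in U$ denote $s(x) = \{j : u_j(x) > 0\}$; note that $1 \leq |s(x)| \leq d+1$. By the bound on diameters, $\sigma = s(z)$ is disjoint from one of the sets $s(a)$ and $s(b)$. Call this set $\tau$. The vector $\sum_{j \in \sigma} \psi_j(z)\hat p_j$ is a multiple of $(g(z),1)$, which lies in the span of $\{\hat p_i : i \in \tau\}$. So $(\psi_j(z))_{j \in \sigma}$ is a nonzero element of $H_{\sigma,\tau}$. This is impossible both for $|\sigma| \leq n$ and for $|\sigma| \geq n+1$. Hence (F2) holds.
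\end{proof}

\begin{theorem}
\label{AT1}
Suppose $X$ is a metrizable space, $Z \subseteq X$, $\dim Z \leq n$ and $|Z| \leq \cc$. Then some map $f : X \to \R^{2n+3}$ is injective on $Z$. If $X$ is separable, then $f$ can be chosen so that $f|_Z$ is an embedding and $f[Z] \cap f[X \setminus Z] = \emptyset$.
\end{theorem}
\begin{proof}
If $X$ is separable, we may embed it into the Hilbert cube and assume that $X = [0,1]^\omega$. By Lemmas \ref{AL1}(1) and \ref{AL3} there is a map $q$ of $X$ onto a compact metric space $Y$ with $\dim Y \leq n+2$ that is faithful on $Z$. The set $q[Z]$ is homeomorphic to $Z$. So Lemma \ref{AL4} gives a map $g : Y \to \R^{2n+3}$ faithful on $q[Z]$, and $f = g \circ q$ is faithful on $Z$.

The general case follows from the separable one by Proposition \ref{0P2}.
\end{proof}

For $0$-thin products the same argument saves one dimension.

\begin{theorem}
\label{AT2}
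Suppose $Q_i \subseteq \R$ and every interval contains a Cantor set disjoint from $Q_i$, for each $i \in \omega$. Then some map $\R^\omega \to \R^2$ embeds $\prod_{i \in \omega} Q_i$.
\end{theorem}
\begin{proof}
Identify $\R$ with $(0,1)$. The product has dimension at most $0$, and it is $0$-thin in $[0,1]^\omega$ by Lemma \ref{AL1}(2). Apply Lemma \ref{AL3} with $k = 0$ and then Lemma \ref{AL4} with $d = 1$ and $n = 0$.
\end{proof}

\section{Products and cardinalities of continuous images}
\label{B}

\begin{theorem}
\label{BT1}
Suppose $X_i$ is a topological space, $Q_i \subseteq X_i$ and $0 < |Q_i| < \cc$ for each $i \in \omega$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] some map $\prod_{i \in \omega} X_i \to \R^2$ is injective on $\prod_{i \in \omega} Q_i$;
\item[(2)] for each $i$, countably many maps $X_i \to \R$ separate the points of $Q_i$.
\end{enumerate}
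\end{theorem}
\begin{proof}
To get (2) from (1), fix all coordinates except one at points of the corresponding sets $Q_j$.

Conversely, the maps from (2) form a map $e : \prod_i X_i \to \R^{\omega \times \omega}$ that is injective on $\prod_i Q_i$. Each coordinate of $e$ takes fewer than $\cc$ values on $\prod_i Q_i$. Every interval contains $\cc$ pairwise disjoint Cantor sets, and one of them misses these values. So we can compose $e$ with a map from Theorem \ref{AT2}.
\end{proof}

Condition (2) holds for countable subsets of Tychonoff spaces, which gives the first part of Theorem \ref{IT1}. By Proposition \ref{0P2} it also holds whenever all $X_i$ are metrizable.

\begin{theorem}
\label{BT2}
Suppose $X$ is a topological space, $A \subseteq X$ and $g$ is a map of $X$ into a metrizable space $M$. Then there is a map $f : X \to \R$ such that $|f[A]| = \min\{|g[A]|, \cc\}$.
\end{theorem}
\begin{proof}
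Denote this minimum by $\kappa$ and take $Z \subseteq g[A]$ with $|Z| = \kappa$. It suffices to find a map $M \to \R$ that takes $\kappa$ values on $Z$. For finite $\kappa$ this is trivial, so let $\kappa$ be infinite.

By Proposition \ref{0P2} some map $e : M \to \R^\omega$ is injective on $Z$. If a coordinate of $e$ takes $\cc$ values on $Z$, we are done. Otherwise $e[Z]$ lies in a product of sets of cardinality less than $\cc$, and Theorem \ref{BT1} yields a map $M \to \R^2$ that is injective on $Z$. One of its two coordinates takes $\kappa$ values on $Z$.
\end{proof}

Taking the identity for $g$, we get the negative answer to Question \ref{IQ1}, that is, to Questions 4.3 and 4.4 of \cite{lipin}. Theorem \ref{BT2} also contains Lipin's product theorem. Indeed, if the Tychonoff spaces $X_i$ have no uncountable RFC subsets, then an RFC set $A \subseteq \prod_{i \in \omega} X_i$ has countable projections. So some map $g$ into $\R^\omega$ is injective on $A$, and $A$ is countable.

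\section{Why $\R^{2n+3}$}
\label{C}

Let $Z_n$ be the set of points of $\R^{2n+3}$ with at most $n$ rational coordinates. It is well known that $\dim Z_n = n$ \cite[Section 1.8]{engelking}. This set shows that Theorem \ref{AT1} is sharp.

\begin{theorem}
\label{CT1}
No map $f : \R^{2n+3} \to \R^{2n+2}$ is injective on $Z_n$.
\end{theorem}
\begin{proof}
Denote $N = 2n+3$ and suppose that $f$ is injective on $Z_n$. We will show that on a suitable level set of one coordinate $f$ has fewer coincidences than an argument of Borsuk--Ulam type requires.

The complement of $Z_n$ is a union of countably many affine subspaces $H_i$ of dimension $n+2$. Write $f = (f_0, f')$, where $f_0 : \R^N \to \R$ is nonconstant and $f' : \R^N \to \R^{N-2}$. After an affine change of coordinates in $\R^N = \R^{N-1} \times \R$, we may assume that all numbers $\eta$ from some interval satisfy
\begin{equation}
\label{E2}
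f_0(a,-1) < \eta < f_0(a,1) \quad\text{for all } a \in [-4,4]^{N-1}.
\end{equation}

The sets $f_0^{-1}(\eta)$ are pairwise disjoint, so only countably many of them contain a nonempty open subset of some $H_i$. Fix $\eta$ satisfying (\ref{E2}) such that $L = f_0^{-1}(\eta)$ contains no such subset. By (D5), $\dim (L \cap H_i) \leq n+1$ for all $i$. A fiber of $f$ that lies in $L$ is covered by the sets $L \cap H_i$ and at most one point of $Z_n$. By (D3), its dimension is at most $n+1$ too.

Consider the $2N$-dimensional manifold with corners
$$W = S^{N-2} \times [-1,1] \times [-1,1] \times [-1,1]^N$$
with the free involution $\iota(u,s,t,v) = (-u,t,s,v)$. For $w = (u,s,t,v)$, where $v = (v',v_N)$ and $v' \in [-1,1]^{N-1}$, put
$$x(w) = (v' + (2+v_N)u,\ s), \qquad y(w) = (v' - (2+v_N)u,\ t).$$
Then $x(w) \ne y(w)$, $y = x \circ \iota$, and the map $w \mapsto (x(w),y(w))$ is injective. The set
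$$K = \{w \in W : x(w) \in L \text{ and } f(x(w)) = f(y(w))\}$$
is compact and $\iota$-invariant.

Let us show that $\dim K \leq N-1$. For $w \in K$ the points $x(w)$ and $y(w)$ cannot both lie in $Z_n$. So $K$ is the union of the compact sets $K_i = \{w \in K : x(w) \in H_i\}$ and $\iota[K_i]$. Every fiber of the map $x : K_i \to L \cap H_i$ is embedded by $y$ into a fiber of $f$ that lies in $L$. By (D4) we have $\dim K_i \leq 2n+2 = N-1$, and (D3) applies.

The orbit space $K/\iota$ is a finite union of closed sets homeomorphic to subsets of $K$, so $\dim K/\iota \leq N-1$. Apply (D1) in $W/\iota$ to the $N$ pairs $(\{v_i = -1\}, \{v_i = 1\})$. We get an $\iota$-invariant map $\theta : W \to [-1,1]^N$ with no zero in $K$ such that $\theta_i(w) = v_i$ whenever $v_i = \pm 1$.

Define two maps $W \to \R^{N-2} \times \R \times \R \times \R^N = \R^{2N}$ by
\begin{align*}
G_0(w) &= \big((u_1,\ldots,u_{N-2}),\ s,\ t,\ v\big),\\
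G_1(w) &= \big(f'(x(w)) - f'(y(w)),\ f_0(x(w)) - \eta,\ f_0(y(w)) - \eta,\ \theta(w)\big).
\end{align*}
Both satisfy $G \circ \iota = T \circ G$, where $T(a,s,t,v) = (-a,t,s,v)$. So they are sections of the vector bundle $(W \times \R^{2N})/(\iota \times T)$ of rank $2N$ over $W/\iota$. The linear homotopy between them has no zeros on the boundary. Indeed, there one of the coordinates $s,t,v_1,\ldots,v_N$ equals $\pm 1$, and the corresponding coordinate of $G_1$ has the same sign, by (\ref{E2}) and the choice of $\theta$.

We finish as in the homotopy proof of the Borsuk--Ulam theorem \cite[Section 2.2]{matousek}. The parity of the number of zeros of a section, counted after a small perturbation to a smooth transversal one, is preserved by homotopies without zeros on the boundary. The section $G_0$ has exactly one zero, the orbit of $((0,\ldots,0,1),0,0,0)$, and this zero is transversal. But $G_1$ has no zeros, since such a zero would be a zero of $\theta$ in $K$. This is a contradiction.
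\end{proof}

By Lemmas \ref{AL1} and \ref{AL3}, every metrizable compactification of an $n$-dimensional separable metrizable space lies above one of dimension at most $n+2$. This bound is sharp too. If it could be lowered for $Z_n \subseteq S^{2n+3}$, then Lemma \ref{AL4} would contradict Theorem \ref{CT1}.

\section{When $\R^2$ is enough: maps $\R^\omega \to \R^m$}
\label{D}

For $X = \R$ we can say exactly how far Theorem \ref{IT1} extends.

\begin{theorem}
\label{DT1}
For $Q \subseteq \R$ let $\mu(Q)$ be the least $m \geq 1$ such that some map $\R^\omega \to \R^m$ is injective on $Q^\omega$, and let $\mu(Q) = \infty$ if there is no such $m$. Then:
\begin{enumerate}
\item[(1)] $\mu(Q) = 1$ if and only if every interval contains an interval disjoint from $Q$;
\item[(2)] $\mu(Q) \leq 2$ if and only if every interval contains a Cantor set disjoint from $Q$;
\item[(3)] $\mu(Q) \leq 3$ if $Q$ contains no interval, and $\mu(Q) = \infty$ otherwise.
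\end{enumerate}
\end{theorem}

For example, $\mu(Q) = 3$ if $Q$ is the set of irrationals or a Bernstein set.

The main point is the necessity in (2). Suppose $Q$ is dense in $\R$. A {\it cell of level $k$} is a set
$$\{q_0\} \times \ldots \times \{q_{k-1}\} \times \prod_{i \geq k} I_i,$$
where $q_i \in Q$ and $I_i$ are compact intervals. Every nonempty relatively open subset of a cell of level $k$ is a countable union of cells of level $k$. The next lemma develops the argument of \cite[Theorem 5.1]{lipin}.

\begin{lemma}
\label{DL1}
Suppose $B$ is a cell, $h : B \to \R^m$ is a map and $D \subseteq \R^m$ is countable. Call a cell $P \subseteq B$ {\rm fat}, if $\Int h[P] \ne \emptyset$. Assume that $B$ is fat and
\begin{itemize}
\item[$(*)$] for every fat cell $P$ of any level $k$, every nonempty set $V \subseteq h[P]$ open in $\R^m$ and every $q \in \R$, the set $P \cap h^{-1}[V]$ contains a fat cell of level $k+1$ on which $x_k \ne q$.
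\end{itemize}
Then $h(x) = h(y) \notin D$ for some distinct $x,y \in B \cap Q^\omega$.
\end{lemma}
\begin{proof}
Let $D \subseteq \{d_i : i \in \omega\}$ and $P_0 = R_0 = B$. Suppose we have fat cells $P_i$ and $R_i$ with $h[R_i] \subseteq h[P_i]$. Apply $(*)$ to $P_i$ and $(\Int h[R_i]) \setminus \{d_i\}$ to get $P_{i+1}$. Then apply it to $R_i$ and $\Int h[P_{i+1}]$ to get $R_{i+1}$. A suitable choice of $q$ makes $R_1$ disjoint from $P_1$.

The levels tend to infinity, so $\bigcap_i P_i = \{x\}$ and $\bigcap_i R_i = \{y\}$ for some distinct $x,y \in Q^\omega$. By compactness, $\{h(x)\} = \bigcap_i h[P_i] = \bigcap_i h[R_i] = \{h(y)\}$, and this set misses $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DT1}]
(1) If $Q$ is nowhere dense, then the closed zero-dimensional set $\overline{Q}^{\,\omega}$ embeds into $\R$, and the Tietze theorem applies. If $Q$ is dense in an open interval, then some homeomorphism of $\R$ onto this interval carries $\mathbb{Q}$ into $Q$. So $\mu(Q) > 1$ by Theorem \ref{IT1}.

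(3) If $Q$ contains no interval, then $\dim Q^\omega \leq 0$, and Theorem \ref{AT1} applies. Otherwise $Q^\omega$ contains cubes of all dimensions, so $\mu(Q) = \infty$.

(2) The sufficiency is Theorem \ref{AT2}. Suppose that $Q$ meets every Cantor set in some open interval. Identifying this interval with $\R$, we may assume that $Q$ meets every Cantor set in $\R$. In particular, $Q$ is dense. Suppose a map $f : \R^\omega \to \R^2$ is injective on $Q^\omega$.

If the images of all cells had nonempty interior, then $(*)$ would hold for $f$ on any cell, contrary to Lemma \ref{DL1}. So by (D5) there is a cell $B$ with $\dim f[B] \leq 1$.

We now use standard continuum theory; see \cite[\S 57]{kuratowski} and \cite[Chapters X and XIII]{nadler}. Take the monotone-light factorization $f|_B = l \circ g$. Here $g$ maps $B$ onto a metrizable continuum $T$ and has connected fibers, and $l$ has zero-dimensional fibers. By (D4), $\dim T \leq 1$. As a monotone image of the Hilbert cube, $T$ is locally connected and unicoherent. A continuum with these three properties is a dendrite. Since $f|_B$ is nonconstant, $T$ contains an arc $J$, which we identify with $[0,1]$. The first point retraction $r : T \to J$ is constant on each of the countably many components of $T \setminus J$. So the set $D = r[T \setminus J]$ is countable.

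Put $h = r \circ g$; this is a map of $B$ onto $[0,1]$. If $h(x) = h(y) \notin D$, then $g(x) = g(y)$ and $f(x) = f(y)$. So the conclusion of Lemma \ref{DL1} fails for $h$. Hence $(*)$ fails for some $P$, $k$, $V$ and $q$.

The set $P \cap h^{-1}[V]$ is a countable union of cells of level $k$, and its image $V$ is uncountable. So $h$ is nonconstant on one of these cells, say $R$. Let $I_k$ be the $k$-th factor of $R$. For $t \in (Q \cap I_k) \setminus \{q\}$ the cell $\{x \in R : x_k = t\}$ is connected and not fat, so $h$ is constant on it. These $t$ are dense in $I_k$. Therefore $h(x) = h_0(x_k)$ on $R$ for some nonconstant map $h_0 : I_k \to \R$.

The set $h_0^{-1}[\R \setminus D]$ is an uncountable $G_\delta$-set. So it contains a Cantor set, and hence a point $t \in Q$. Any two distinct points $x,y \in R \cap Q^\omega$ with $x_k = y_k = t$ satisfy $h(x) = h(y) \notin D$. Thus $f(x) = f(y)$, a contradiction.
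\end{proof}

\end{document}
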